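# On the equivariant form of Alperin's Conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** In [14], Puig reduces to almost simple groups a refinement of Alperin's Conjecture, called (Q), which involves the outer automorphisms. The reductions of Navarro–Tiep [10] and Späth [18] lead instead to an *inductive condition*, not yet verified for all simple groups. The numerical conjecture has recently been proved in the preprint [12], whose conclusion is an equality of cardinalities. In this paper we decide the question (Q). As stated, it is false for every prime. Once its local side is corrected, it is true for every block, with no hypothesis on the simple groups.

**1.2.** Let $p$ be a prime, $k$ an algebraically closed field of characteristic $p$, and $\mathcal O$ a complete discrete valuation ring of characteristic zero with residue field $k$. Let $\hat G$ be a $k^*$-group, that is, a central $k^*$-extension of a finite group $G$, and let $b$ be a block of $\hat G$. Denote by $\mathcal G_k(\hat G,b)$ the Grothendieck group of $b$, with scalars extended to $\mathcal O$, and by $\mathcal F$ its Frobenius category. A chain $\mathfrak q$ of selfcentralizing Brauer pairs determines a $k^*$-extension $\hat{\mathcal F}(\mathfrak q)$ of its automorphism group. Puig denotes by $\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}})$ the inverse limit of the modules $\mathcal G_k(\hat{\mathcal F}(\mathfrak q))$ under restriction [14, 2.12]. His statement (Q) asks for an $\mathcal O\,\mathrm{Out}_{k^*}(\hat G)_b$-module isomorphism

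$$\mathcal G_k(\hat G,b)\cong \mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}}).\tag{1.2.1}$$

In [14, Theorem 1.6] he derives (Q) from the solvability of the outer automorphism groups of simple groups and from the case where $G$ is almost simple with cyclic $p'$-quotient over its socle. This last hypothesis fails for every $p$.

**Theorem 1.3.** *Let $q\ge4$ be a power of $p$, $d=\gcd(3,q-1)$, $G=\mathrm{PGL}_3(q)$, and $b$ the principal block of $\hat G=k^*\times G$. Then*

$$\operatorname{rank}\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}})-\operatorname{rank}\mathcal G_k(\hat G,b)\ \ge\ \frac{(q-1)(q-4)+2d}{6}\ >0 .$$

**1.4.** Alperin's Conjecture holds for these blocks. Hence it is not equivalent to the existence of an $\mathcal O$-module isomorphism 1.2.1, contrary to what is quoted in [14, 1.3] from [13, Corollary 14.32]. The inverse limit is only the degree zero cohomology of a complex with terms

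$$\mathcal C^n=\bigoplus_{\mathfrak q}\mathcal G_k(\hat{\mathcal F}(\mathfrak q)),$$

where $\mathfrak q$ runs over the $G$-conjugacy classes of strictly increasing chains of $n+1$ selfcentralizing Brauer $(b,\hat G)$-pairs. The correct local side is the Euler characteristic of this complex. Write $\mathrm W(\hat G,b)$ for the set of conjugacy classes of weights of $b$.

**Theorem 1.5.** *For any block $b$ of any $k^*$-group $\hat G$ with finite $k^*$-quotient, there are $\mathcal O\,\mathrm{Out}_{k^*}(\hat G)_b$-module isomorphisms*

$$\mathcal G_k(\hat G,b)\cong\mathcal O\,\mathrm W(\hat G,b)\qquad\text{and}\qquad \mathcal G_k(\hat G,b)\oplus\bigoplus_{n\ \mathrm{odd}}\mathcal C^n\ \cong\bigoplus_{n\ \mathrm{even}}\mathcal C^n .$$

In particular, Robinson's equivariant condition (E), reduced to almost simple groups in [15, Theorem 1.11], always holds. Theorem 1.5 comes from the following result. A finite group is *$p$-hypoelementary* if it has a normal $p$-subgroup with cyclic quotient.

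**Theorem 1.6.** *Let $G$ be a normal subgroup of a finite group $\Gamma$ and $e$ a $\Gamma$-stable central idempotent of $kG$. The permutation $\mathbb Z_p[\Gamma/G]$-modules on the set $\mathrm{IBr}(G,e)$ of simple modules and on the set $\mathrm W(G,e)$ of classes of weights are isomorphic. If $\Gamma$ acts on these sets through a $p$-hypoelementary quotient, there is a $\Gamma$-equivariant bijection between them.*

The case where $\Gamma/G$ is a $p$-group yields Navarro's conjecture unifying Alperin's Conjecture and the Glauberman correspondence (Corollary 5.1). Martínez, Rizo and Rossi [8] had reduced it to the inductive condition. We also obtain that condition itself in many cases.

**Theorem 1.7.** *Let $X$ be the universal $p'$-covering group of a nonabelian simple group, and $b$ a block of $X$ such that $\mathrm{Out}(X)_b$ is $p$-hypoelementary. Then $b$ satisfies the inductive blockwise Alperin weight condition. In particular, this condition holds for the following simple groups:*

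1. *for every $p$: $E_8(q)$; $E_7(q)$ if $q$ is even or not a square; ${}^2E_6(q)$ if $3\nmid q+1$; ${}^2D_n(q)$ if $q$ is even;*
2. *for $p=2$: $E_7(q)$; $D_n(q)$ with $n\ge5$; ${}^2D_n(q)$ with $n\geq 4$; $E_6(q)$ if $3\nmid q-1$;*
3. *for $p=3$: ${}^2E_6(q)$; $E_6(q)$ if $q$ is not a square.*

Earlier verifications include the defining characteristic [18, Theorem C], type $A$ [3, Theorem 1], types $B$ and $C$ [20], and type $F_4$ [4]. For $p=2$, Theorem 1.7 together with [18] and [3] leaves only three families, all with $q$ odd: $D_4(q)$, $E_6(q)$ with $3\mid q-1$, and ${}^2E_6(q)$ with $3\mid q+1$.

**1.8.** The theorem of [12] is used once, in Proposition 3.3. The rest of Section 3 shows, without the classification of the simple groups, that the numerical conjecture implies Theorem 1.6. Theorem 1.3 does not depend on [12].

The chains and their cancellation are due to Knörr–Robinson [6], Quillen [16] and Thévenaz–Webb [19]. The equivariant question goes back to Robinson and Staszewski [17], and Proposition 3.3 is a standard count in Clifford theory. The filtration in Proposition 3.5 is that of the theory of lower defect groups [11]. The closest argument we know is that of Boltje, Bouc and Yılmaz [1], who pass from the numerical conjecture to a functorial one by local cancellation. Lemma 5.2 extends an argument known for cyclic quotients [7].

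We do not obtain a bijection equivariant under an arbitrary group of automorphisms, and we do not treat Galois automorphisms. Such a bijection is not a formal consequence of Theorem 1.6. For instance, the $S_3$-sets $2(S_3/S_3)\sqcup S_3/1$ and $2(S_3/C_2)\sqcup S_3/C_3$ have isomorphic permutation modules over $\mathbb Z_2$.

## 2. Notation and quoted results

**2.1.** Let $G$ be a finite group and $e$ a central idempotent of $kG$. We write $\mathrm{dz}(G,e)$ for the set of projective modules in $\mathrm{IBr}(G,e)$, identified with the blocks of defect zero in $e$. For $H\le G$, let $\mathrm{pr}_H:kG\to kH$ be the restriction of coefficients. If a $p$-group $T$ acts on $G$, the Brauer homomorphism $\mathrm{Br}_T:(kG)^T\to kC_G(T)$ is the restriction of $\mathrm{pr}_{C_G(T)}$; it is multiplicative.

A *weight* of $G$ is a pair $(Q,\psi)$, where $Q$ is a $p$-subgroup and $\psi$ is a projective simple $k[N_G(Q)/Q]$-module. Necessarily $Q$ contains $O_p(G)$. The weight *belongs to $e$* if $\mathrm{Br}_Q(e)$ acts on $\psi$ as the identity. Since $Q$ acts trivially on $\psi$, the elements $\mathrm{Br}_Q(e)$ and $\mathrm{pr}_{N_G(Q)}(e)$ have the same action on it. So this is the usual assignment by block induction.

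**Theorem 2.2** ([12, Theorem 1.1])**.** *For any finite group $G$ and any block $e$ of $kG$, hence for any central idempotent $e$, we have $|\mathrm{IBr}(G,e)|=|\mathrm W(G,e)|$.*

**2.3.** Let $B(A)$ be the Burnside ring of a finite group $A$. Its elements are determined by their *marks*, the numbers of fixed points of the subgroups of $A$. Write $\xi\equiv\eta$ if $\xi$ and $\eta$ have the same marks at all $p$-hypoelementary subgroups. The class of these groups is closed under subgroups and quotients, so by the Mackey formula $\equiv$ is preserved by induction. Conlon's theorem [2, §81B] states that, for finite $A$-sets $Y$ and $Y'$,

$$\mathbb Z_pY\cong\mathbb Z_pY'\ \text{ as }\mathbb Z_pA\text{-modules}\iff [Y]\equiv[Y'].\tag{2.3.1}$$

**2.4.** Let a finite group $N$ act on a finite poset $\mathcal X$. Let $f$ be a conjugation-invariant function from subgroups of $N$ to an abelian group. Set

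$$L_N(\mathcal X,f)=\sum_C(-1)^{|C|}f(N_C),$$

where $C$ runs over representatives of the $N$-orbits of chains in $\mathcal X$, the empty chain included, $|C|$ is the number of terms, and $N_C$ is the stabilizer. We use two facts.

**2.4.1.** *If $\mathcal X$ has a least element, then $L_N(\mathcal X,f)=0$.*

**2.4.2.** *Let $\rho:\mathcal X\to\mathcal X$ be equivariant and order-preserving, with $\rho\ge\mathrm{id}$ or $\rho\le\mathrm{id}$. If $\mathcal Y$ is an $N$-stable subposet containing $\rho(\mathcal X)$, then $L_N(\mathcal X,f)=L_N(\mathcal Y,f)$.*

Indeed, $L_N(\mathcal X,f)$ depends linearly on $\sum_C(-1)^{|C|}[N/N_C]\in B(N)$. The mark of this element at a subgroup $K$ is $1-\chi(\mathcal X^K)$. In the first case $\mathcal X^K$ is contractible, and in the second it is homotopy equivalent to $\mathcal Y^K$ [16, 1.3].

**2.5.** Let $G\trianglelefteq\Gamma$ and let $e$ be $\Gamma$-stable. The coefficients of $e$ lie in a finite field. Hence there is $m\geq1$ such that

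$$e_H=\mathrm{pr}_H(e)^m$$

is a central idempotent of $kH$ for every $H\le G$. This idempotent does not depend on the choice of $m$. If a $p$-subgroup $T$ of $\Gamma$ normalizes $H$, the multiplicativity of $\mathrm{Br}_T$ gives

$$\mathrm{Br}_T(e_H)=e_{C_H(T)}.\tag{2.5.1}$$

Together with 2.1, this shows:

**2.5.2.** *A weight $(Q,\psi)$ of $H$ belongs to $e_H$ if and only if $\mathrm{pr}_{N_H(Q)}(e)$ acts on $\psi$ by a nonzero scalar.*

**2.6.** Let $G\trianglelefteq S$ with $S/G$ a $p$-group, and let $e$ be $S$-stable. The blocks of $S$ are the $S$-orbit sums of blocks of $G$. Such a block has a complement of $G$ as a defect group if and only if it is an $S$-stable block of $G$ of defect zero [9, 9.6, 9.14, 9.17, 9.26]. For a complement $T$ we have $N_S(T)=T\times C_G(T)$. Brauer's First Main Theorem therefore gives the Dade–Glauberman–Nagao bijection

$$\mathrm{dz}(G,e)^S\ \cong\ \big\{(T,c)\ :\ T\text{ a complement of }G\text{ in }S,\ c\in\mathrm{dz}(C_G(T),\mathrm{Br}_T(e))\big\}\big/S .\tag{2.6.1}$$

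It commutes with the automorphisms of $S$ stabilizing $G$ and $e$.

## 3. Fixed simple modules and fixed weights

**3.1.** Let $(\Gamma,G,e)$ be as in Theorem 1.6 and set $A=\Gamma/G$. For $H\le\Gamma$ write $\underline H=H\cap G$. If $Y$ is a finite $H/\underline H$-set, let $[Y]_H\in B(A)$ be the class of the $A$-set induced from $HG/G$. Put

$$i(H)=[\mathrm{IBr}(\underline H,e_{\underline H})]_H,\qquad w(H)=[\mathrm W(\underline H,e_{\underline H})]_H,\qquad z=[\mathrm{dz}(G,e)]_\Gamma .$$

Our aim is the relation $i(\Gamma)\equiv w(\Gamma)$. Let $\mathcal S=\mathcal S(G)$ be the poset of nontrivial $p$-subgroups of $G$, and set

$$\Lambda=L_\Gamma(\mathcal S,i).$$

Thus $\Lambda$ is the alternating sum of the $A$-sets of $G$-classes of pairs $(C,\chi)$, where $C$ is a chain of given length and $\chi\in\mathrm{IBr}(G_C,e_{G_C})$. In particular, $\Lambda$ is compatible with restriction to subgroups of $A$.

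Let $T$ be a $p$-subgroup of $\Gamma$ with $D=T\cap G\ne1$. The map $P\mapsto PD$ sends $\mathcal S^T$ into the subposet of its members containing $D$, and $D$ is the least of these. By 2.4, for any $f$,

$$L_{N_\Gamma(T)}(\mathcal S^T,f)=0\qquad\text{if }T\cap G\neq1 .\tag{3.1.1}$$

**Lemma 3.2.** *We have $L_\Gamma(\mathcal S,w)=z$.*

**Proof:** Let $Q$ be a $p$-subgroup of $G$ and $Q\le M\le N_\Gamma(Q)$. Set $\zeta_Q(M)=[Y]_M$, where $Y$ is the set of projective simple $k[\underline M/Q]$-modules on which $\mathrm{pr}_{\underline M}(e)$ is nonzero. By 2.5.2,

$$w(H)=\sum_Q\zeta_Q(N_H(Q)),$$

the sum being over the $H$-classes of $p$-subgroups of $\underline H$. Summing over the orbits of pairs $(C,Q)$ in the other order gives

$$L_\Gamma(\mathcal S,w)=\sum_Q L_{N_\Gamma(Q)}(\mathcal S^Q,\zeta_Q),$$

where $Q$ now runs over the $\Gamma$-classes. The terms with $Q\ne1$ vanish by 3.1.1. If $C$ is not empty, its least term is a nontrivial normal $p$-subgroup of $G_C$, so $G_C$ has no projective simple module. Only $\zeta_1(\Gamma)=z$ remains. ∎

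**Proposition 3.3.** *If $A$ is a cyclic $p'$-group, then $i(H)=w(H)$ for all $H\le\Gamma$, and $\Lambda=z$.*

**Proof:** It suffices to prove $i(\Gamma)=w(\Gamma)$. Indeed, this can then be applied to $(H,\underline H,e_{\underline H})$, and Lemma 3.2 gives $\Lambda=z$.

Let $G\le K\le\Gamma$ and $U=K/G$. As $U$ is a cyclic $p'$-group, exactly $|U_\chi|$ simple $kK$-modules lie over the $U$-orbit of $\chi\in\mathrm{IBr}(G,e)$. Hence

$$|U|\cdot|\mathrm{IBr}(K,e)|=\sum_\chi|U_\chi|^2=\sum_{u,v\in U}\big|\mathrm{IBr}(G,e)^{\langle u,v\rangle}\big| .\tag{3.3.1}$$

Every $p$-subgroup $Q$ of $K$ lies in $G$, and $N_K(Q)/N_G(Q)$ is the stabilizer in $U$ of the class of $Q$. A simple $k[N_K(Q)/Q]$-module is projective if and only if the constituents of its restriction to $N_G(Q)/Q$ are projective. It belongs to $e$ if and only if they do. So 3.3.1 also holds with $\mathrm W$ in place of $\mathrm{IBr}$.

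By Theorem 2.2 for $(K,e)$, the two left members are equal. By induction on $|U|$, the terms on the right with $\langle u,v\rangle\ne U$ agree. Therefore $U$ has equally many fixed points on the two sets. ∎

**3.4.** In 3.4–3.6 we assume that $A$ is $p$-hypoelementary. Let $S/G=O_p(A)$, so that $\Gamma/S$ is a cyclic $p'$-group. Let $\pi$ be the linear map on $B(A)$ sending an $A$-set $Y$ to the permutation character of $\Gamma/S$ on $Y^S$. The value of $\pi(\xi)$ at a generator of $\Gamma/S$ is the mark of $\xi$ at $A$.

Let $\mathcal T$ be the set of $p$-subgroups $T$ of $S$ with $TG=S$. For $T\in\mathcal T$ and $T\le M\le N_\Gamma(T)$, set

$$J_T(M)=\mathrm{Tr}_T^{M\cap S}\big(k[C_{\underline M}(T)_{p'}]\big)\cdot e_{C_{\underline M}(T)},$$

where $k[C_{\underline M}(T)_{p'}]$ is the span of the $p$-regular elements of $C_{\underline M}(T)$. Under conjugation this is a $k[MS/S]$-module. Let $j_T(M)$ be its Brauer character, induced to $\Gamma/S$.

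**Proposition 3.5.** *For any $H\le\Gamma$ we have*

$$\pi(i(H))=\sum_T j_T(N_H(T)),$$

*where $T$ runs over the $H$-classes of members of $\mathcal T$ contained in $H$.*

**Proof:** If $S\not\le HG$, both members are zero. Otherwise, by 2.5.1 and the transitivity of induction, we may replace $(\Gamma,G,S,e)$ by $(H,\underline H,H\cap S,e_{\underline H})$. So assume $H=\Gamma$.

Let $V\subset Z(kG)$ be the span of the $p$-regular class sums. For an irreducible Brauer character $\varphi$, consider

$$v_\varphi=\sum_{g\in G_{p'}}\varphi(g^{-1})\,g\in Z(\mathcal OG).$$

The inverse of the Cartan matrix is block diagonal, so every ordinary irreducible character outside the block of $\varphi$ vanishes on $v_\varphi$ [9, 2.13]. Thus $v_\varphi$ lies in the block of $\varphi$. The irreducible Brauer characters stay linearly independent over $k$, so the reductions of the $v_\varphi$ form a basis of $V$. Consequently $Ve\subset V$, and $Ve$ is the permutation module on $\mathrm{IBr}(G,e)$.

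Let $\bar V$ be the Brauer quotient of $V$ at $S/G$: the quotient of $V^S$ by the traces from proper subgroups of $S/G$. By the above, $\pi(i(\Gamma))$ is the Brauer character of $\bar Ve$.

We now use the basis of class sums. The space $V^S$ has as a basis the sums $\hat K$ of the $S$-classes $K$ of $p$-regular elements of $G$. A *defect group* of $K$ is a Sylow $p$-subgroup of $C_S(g)$, for $g\in K$. The class $K$ is a single $G$-class if and only if its defect groups lie in $\mathcal T$. These classes give a basis of $\bar V$, and the others span the traces.

Let $V_r$ be the span of the $\hat K$ whose defect groups have order at most $p^r$, and let $\bar V_r$ be its image in $\bar V$. The space $V_r$ is the intersection of $V^S$ with the ideal

$$\sum_{|T|\le p^r}\mathrm{Tr}_T^S\big((kG)^T\big)$$

of $(kG)^S$, the sum being over subgroups of $S$. So $V_r$ is stable under $\Gamma$ and under multiplication by $e$.

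Let $T\in\mathcal T$ have order $p^r$. Then $\mathrm{Br}_T(\hat K)=0$ unless some defect group of $K$ contains $T$. In particular, $\mathrm{Br}_T$ kills $V_{r-1}$ and the traces. By Sylow's theorem, $K\mapsto K\cap C_G(T)$ is a bijection from the classes with defect group $T$ onto the $N_S(T)$-classes of $p$-regular elements $g\in C_G(T)$ for which $p\nmid|C_{N_S(T)}(g):T|$. The sums of the latter classes form a basis of $\mathrm{Tr}_T^{N_S(T)}(k[C_G(T)_{p'}])$. Hence the Brauer homomorphisms give a $\Gamma$-equivariant isomorphism

$$\bar V_r/\bar V_{r-1}\ \cong\ \bigoplus_T\mathrm{Tr}_T^{N_S(T)}\big(k[C_G(T)_{p'}]\big),$$

where $T$ runs over the $S$-classes of members of $\mathcal T$ of order $p^r$. Multiplication by $e$ on the left corresponds to multiplication by $\mathrm{Br}_T(e)=e_{C_G(T)}$ on the right. Multiplying by $e$, taking Brauer characters and summing over $r$ gives the formula. ∎

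**Proposition 3.6.** *If $A$ is $p$-hypoelementary, then $\pi(\Lambda)=\pi(z)$.*

**Proof:** Apply Proposition 3.5 to each chain stabilizer and exchange the sums:

$$\pi(\Lambda)=\sum_{T\in\mathcal T/\Gamma}L_{N_\Gamma(T)}(\mathcal S^T,j_T).$$

By 3.1.1, only the complements $T$ of $G$ in $S$ contribute. For such a $T$, the map $P\mapsto C_P(T)$ sends $\mathcal S^T$ into $\mathcal S(C_G(T))$, because a $p$-group acting on a nontrivial $p$-group has nontrivial fixed points. By 2.4.2,

$$\pi(\Lambda)=\sum_T L_{N_\Gamma(T)}\big(\mathcal S(C_G(T)),j_T\big),\tag{3.6.1}$$

where $T$ runs over the $\Gamma$-classes of complements.

Fix $T$ and consider the triple

$$(\Gamma',G',e')=\big(N_\Gamma(T)/T,\ C_G(T),\ \mathrm{Br}_T(e)\big).$$

The quotient $\Gamma'/G'\cong N_\Gamma(T)S/S$ is a cyclic $p'$-group. We mark with a prime the objects attached to this triple. Its only complement is the trivial group, so 3.6.1 and Proposition 3.3 give

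$$L_{\Gamma'}(\mathcal S(G'),j'_1)=\pi'(\Lambda')=\pi'(z').$$

If $T\le M\le N_\Gamma(T)$, then $\underline M\le G'$, $M\cap S=T\times\underline M$ and $\mathrm{pr}_{\underline M}(e')=\mathrm{pr}_{\underline M}(e)$. Hence $J_T(M)=J'_1(M/T)$. It follows that the term of $T$ in 3.6.1 is induced from the permutation character of $N_\Gamma(T)S/S$ on $\mathrm{dz}(C_G(T),\mathrm{Br}_T(e))$. By 2.6.1, the sum of these induced characters is the permutation character on $\mathrm{dz}(G,e)^S$, which is $\pi(z)$. ∎

**3.7. Proof of Theorem 1.6.** We prove $i(\Gamma)\equiv w(\Gamma)$ for all triples $(\Gamma,G,e)$, by induction on $|G|$.

Suppose that $R=O_p(G)\ne1$, and let $\bar e$ be the image of $e$ in $k[G/R]$. Inflation identifies $\mathrm{IBr}(G/R,\bar e)$ with $\mathrm{IBr}(G,e)$. Every weight subgroup contains $R$, and for $R\le N\le G$ the map $\mathrm{pr}_N$ commutes with passage to the quotient by $R$. By 2.1, inflation also identifies $\mathrm W(G/R,\bar e)$ with $\mathrm W(G,e)$. The induction hypothesis for $(\Gamma/R,G/R,\bar e)$ concludes this case.

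Suppose that $O_p(G)=1$. Proposition 3.6, applied to each $p$-hypoelementary subgroup of $A$, gives $\Lambda\equiv z$. With Lemma 3.2 we obtain

$$\sum_C(-1)^{|C|}\big(i(\Gamma_C)-w(\Gamma_C)\big)\equiv0 .$$

For nonempty $C$ we have $G_C\ne G$, so $i(\Gamma_C)\equiv w(\Gamma_C)$ by induction. The remaining term gives $i(\Gamma)\equiv w(\Gamma)$.

The isomorphism of modules now follows from 2.3.1. If $\Gamma$ acts through a $p$-hypoelementary quotient $\bar A$, then 2.3.1 for $\bar A$ shows that the two $\bar A$-sets have the same marks at all subgroups. They are therefore isomorphic. ∎

## 4. Answer to the question (Q)

**4.1.** We first pass from $k^*$-groups to finite groups. The elements $x\in\hat G$ with $x^{|G|}=1$ form a finite set meeting every coset of $k^*$. The subgroup $G_0$ they generate has a center of finite index, so its commutator subgroup is finite by Schur's theorem. Its abelianization is finite too, hence $G_0$ is finite. It is stable under the finite group $\mathrm{Aut}_{k^*}(\hat G)$.

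The twisted group algebra $k_*\hat G$ is the direct factor of $kG_0$ on which $G_0\cap k^*$ acts by its inclusion in $k^*$. Thus $b$ is a block of $G_0$, with the same simple modules, weights and Brauer pairs. In 4.2 and 4.3 we write $G$ for $G_0$ and take

$$\Gamma=G\rtimes\mathrm{Aut}_{k^*}(\hat G)_b .$$

Inner automorphisms act trivially on all the sets of classes considered below.

**4.2.** Recall that a Brauer pair $(Q,f)$ is *selfcentralizing* if the image of $f$ in $k[C_G(Q)/Z(Q)]$ has defect zero. Any pair containing a selfcentralizing pair is selfcentralizing [13, 4.8 and 7.3].

Let $\mathfrak q$ be a chain of such pairs with greatest term $(Q,f)$. Its stabilizer $G_{\mathfrak q}$ normalizes $C_G(Q)$ and fixes $f$, and $\mathcal F(\mathfrak q)=G_{\mathfrak q}/C_G(Q)$. The algebra $kC_G(Q)f$ has a unique simple module, and $\hat{\mathcal F}(\mathfrak q)$ is the associated Clifford extension ([14, 2.11], [15, 1.6]). Conventions differ by passage to the opposite extension, which only replaces simple modules by their duals. So the simple modules of $\hat{\mathcal F}(\mathfrak q)$ correspond canonically to $\mathrm{IBr}(G_{\mathfrak q},f)$.

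Thus $\mathcal C^n$ is the permutation module on the set $Y_n$ of $G$-classes of pairs $(\mathfrak q,\chi)$, where $\mathfrak q$ has $n+1$ terms and $\chi\in\mathrm{IBr}(G_{\mathfrak q},f)$.

**4.3. Proof of Theorem 1.5.** The first isomorphism follows from Theorem 1.6. For the second, by 2.3.1 and Theorem 1.6, it suffices to show

$$\sum_n(-1)^n[Y_n]\equiv[\mathrm W(G,b)].\tag{4.3.1}$$

Fix the greatest term $(Q,f)$. The other terms form a chain in the poset of selfcentralizing pairs strictly contained in $(Q,f)$. The map $R\mapsto R\,\Phi(Q)$, where $\Phi(Q)$ is the Frattini subgroup, sends this poset into the subposet of pairs whose subgroup is normal in $Q$. By 2.4.2, the sum in 4.3.1 is unchanged if we keep only the *normal* chains, those whose subgroups are all normal in the greatest one.

For a normal chain, apply Theorem 1.6 to $(\Gamma_{\mathfrak q},G_{\mathfrak q},f)$. Modulo $\equiv$, we may replace $\mathrm{IBr}(G_{\mathfrak q},f)$ by $\mathrm W(G_{\mathfrak q},f)$. The subgroup $R$ of such a weight contains $Q$, and $C_G(R)\le C_G(Q)\le G_{\mathfrak q}$. By the Fong–Reynolds correspondence over $C_G(R)$, our sum becomes the signed sum of the $G$-classes of triples $(\mathfrak q,(R,g),\psi)$ such that:

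- $\mathfrak q$ is a normal chain with greatest term $(Q,f)$;
- $R\le G_{\mathfrak q}$, and $(R,g)$ is a Brauer pair with $(Q,f)\trianglelefteq(R,g)$;
- $\psi$ is a projective simple module of $(G_{\mathfrak q}\cap N_G(R,g))/R$ on which $g$ acts as the identity.

If $R\ne Q$, append $(R,g)$ to $\mathfrak q$. If $R=Q$ and $\mathfrak q$ has at least two terms, delete its greatest term. Neither operation changes $G_{\mathfrak q}\cap N_G(R,g)$. They are inverse to each other, commute with $\Gamma$, and change the sign.

The triples that remain are given by a selfcentralizing pair $(Q,f)$ and a projective simple module of $N_G(Q,f)/Q$ in $f$. Induction to $N_G(Q)$ identifies their classes with classes of weights of $b$. Every weight occurs, since a projective simple module of $N_G(Q)/Q$ restricts to a sum of projective simple modules of its normal subgroup $C_G(Q)/Z(Q)$. This proves 4.3.1. ∎

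**4.4. Proof of Theorem 1.3.** Now $G=\mathrm{PGL}_3(q)$. We lift its $p$-subgroups to unipotent groups acting on $E=\mathbb F_q^3$. The limit can be taken over the selfcentralizing pairs or over the nilcentralized ones [14, 2.12], and the argument below applies to both. Call $Q$ *admissible* if it is an object of the chosen category. As $b$ is principal, $C_G(Q)$ is then $p$-nilpotent; in particular $Q\ne1$.

We claim that $C_G(Q)$ is a $p$-group. Suppose that a $p'$-element $y\ne1$ centralizes $Q$. Then $y$ lifts to a semisimple matrix commuting with a nontrivial unipotent one, so its eigenvalues are $(\alpha,\alpha,\beta)$ with $\alpha\ne\beta$. Hence $Q$ is conjugate into the center of the upper unitriangular group $U$. That center is centralized by $U$ and by $\mathrm{diag}(1,c,1)$ for any $c\in\mathbb F_q^*$. For $c\ne1$, this $p'$-element normalizes $U$ without centralizing it. So $C_G(Q)$ is not $p$-nilpotent, a contradiction.

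The simple algebras from which $\widehat{\mathfrak{aut}}$ is built are therefore all equal to $k$, and this functor is the split one, $\mathfrak q\mapsto k^*\times\mathcal F(\mathfrak q)$. Moreover, $\mathcal F(\mathfrak q)$ is the quotient of $G_{\mathfrak q}$ by a normal $p$-subgroup. Brauer characters thus identify $\mathcal G_k(\hat{\mathcal F}(\mathfrak q))$ with the $\mathcal O$-valued class functions on the $p$-regular elements of $G_{\mathfrak q}$.

Consider the $\mathcal O$-valued functions $\theta(Q,x)$, for $Q$ admissible and $x\in N_G(Q)$ $p$-regular, which are $G$-invariant and satisfy

$$\theta(R,x)=\theta(Q,x)\quad\text{whenever }R\le Q\text{ and }x\text{ normalizes both}.\tag{4.4.1}$$

Such a function defines a class function on the $p$-regular elements of each $G_{\mathfrak q}$. These class functions are compatible with isomorphisms and with passage to subchains. So the module of these functions embeds in $\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}})$.

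The $p$-regular classes of $G$ fall into three types, according as the characteristic polynomial of a lift is split, has an irreducible quadratic factor, or is irreducible. Let $s$, $t$, $u$ be their numbers. In the second type we can scale the rational eigenvalue to $1$. The classes of the third type are the Galois orbits on the nontrivial elements of $\mathbb F_{q^3}^*/\mathbb F_q^*$, a group with $d$ fixed elements. Hence

$$t=\frac{q^2-q}2,\qquad u=\frac{q^2+q+1-d}3+d-1 .$$

An element of the first type normalizes a Sylow $p$-subgroup, which is admissible. So the characteristic function of each of these $s$ classes gives a nonzero solution of 4.4.1.

Let $x$ be of the second type. It stabilizes exactly two nonzero proper subspaces of $E$, a line $\ell$ and a plane $h$, and $\ell\not\subset h$. If $x$ normalizes an admissible $Q$, then $E^Q$ is $\ell$ or $h$. If $x$ also normalizes an admissible $R\le Q$, then $E^Q\subset E^R$ forces $E^Q=E^R$. Both cases occur. The unipotent radicals of the stabilizers of $\ell$ and of $h$ are normalized by $x$, equal their own centralizers, and have fixed spaces $\ell$ and $h$ respectively. So each class $K$ of the second type gives two nonzero solutions of 4.4.1: the characteristic functions of the conditions "$x\in K$ and $\dim E^Q=a$", for $a=1,2$.

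These $s+2t$ functions have disjoint supports, whence

$$\operatorname{rank}\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}})\ge s+2t .$$

On the other hand, the products of the Steinberg character by the linear characters of $G$ give $d$ blocks of defect zero. So $\operatorname{rank}\mathcal G_k(\hat G,b)\le s+t+u-d$. The difference between the two bounds is

$$t-u+d=\frac{(q-1)(q-4)+2d}6 .\qquad ∎$$

## 5. Navarro's conjecture and the inductive condition

**Corollary 5.1.** *Let $G\trianglelefteq\Gamma$ with $\Gamma/G$ a $p$-group, and let $b$ be a $\Gamma$-stable block of $G$. Then $|\mathrm{IBr}(G,b)^\Gamma|$ is the number of $\Gamma$-classes of weights $(T,\psi)$ of $\Gamma$ that belong to $b$ and satisfy $TG=\Gamma$.*

**Proof:** By Theorem 1.6, $|\mathrm{IBr}(G,b)^\Gamma|=|\mathrm W(G,b)^\Gamma|$. The latter number is

$$\sum_Q\big|\mathrm{dz}(N_G(Q)/Q,\bar b_Q)^{N_\Gamma(Q)}\big|,$$

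where $\bar b_Q$ is the image of $\mathrm{Br}_Q(b)$ and $Q$ runs over the $\Gamma$-classes of $p$-subgroups of $G$ with $G\,N_\Gamma(Q)=\Gamma$.

Apply 2.6.1 to $N_G(Q)/Q\trianglelefteq N_\Gamma(Q)/Q$. The complements are the groups $T/Q$ with $T\cap G=Q$ and $TG=\Gamma$. The centralizer of $T/Q$ in $N_G(Q)/Q$ is $N_G(T)/Q\cong N_\Gamma(T)/T$. The idempotent $\mathrm{Br}_{T/Q}(\bar b_Q)$ is a power of the image of $\mathrm{pr}_{N_G(T)}(b)=\mathrm{pr}_{N_\Gamma(T)}(b)$. So the term of $Q$ counts the classes of weights $(T,\psi)$ in the statement for which $T\cap G$ is conjugate to $Q$. ∎

**Lemma 5.2.** *Let $G\trianglelefteq\Gamma$, and let $Z$ be a central $p'$-subgroup of $\Gamma$ such that $\Gamma/GZ$ is $p$-hypoelementary. Let $\tilde\chi$ be a $k\Gamma$-module whose restriction to $G$ is simple and lies in a block $b$. Let $(Q,\psi)$ be a weight of $b$ whose $G$-class is $\Gamma$-stable. Then $\psi$ has an extension $\tilde\psi$ to $N_\Gamma(Q)$ such that, for every $G\le J\le\Gamma$, the block of $\tilde\psi|_{N_J(Q)}$ induces to the block of $\tilde\chi|_J$.*

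**Proof:** The group $Z$ acts on $\tilde\chi$ by a linear character $\nu$. As $\psi$ belongs to $b$, the group $Z\cap G$ acts on $\psi$ by $\nu$. Extend $\psi$ to $N_G(Q)Z$ by means of $\nu$. By the Frattini argument this module is $N_\Gamma(Q)$-stable, and

$$U=N_\Gamma(Q)/N_G(Q)Z\cong\Gamma/GZ .$$

We have $H^2(U,k^*)=0$, because the Sylow subgroups of $U$ for the primes other than $p$ are cyclic and $k^*$ is uniquely $p$-divisible. So there is an extension $\tilde\psi$ to $N_\Gamma(Q)$.

By Schur's Lemma, any $y\in(k\Gamma)^G$ acts on $\tilde\chi$ by a scalar $\omega_1(y)$, and $\mathrm{Br}_Q(y)$ acts on $\tilde\psi$ by a scalar $\omega_2(y)$. Both maps are algebra homomorphisms. They agree on $Z$, and on $Z(kG)$, where both are the central character of $b$.

The algebra $(k\Gamma)^G$ is graded by $\Gamma/G$. If $y$ is homogeneous of degree $a$ and $a$ has order $r$, then $y^r\in Z(kG)$, so $\omega_1(y)^r=\omega_2(y)^r$. In particular, $\omega_1(y)$ and $\omega_2(y)$ vanish together. The degrees of the homogeneous elements on which they do not vanish form a subgroup $B$ of $\Gamma/G$. For such an element $y$ of degree $a$, put

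$$\mu(a)=\omega_1(y)/\omega_2(y).$$

If $y'$ is another one of the same degree, then $y^{r-1}y'\in Z(kG)$, so $\mu(a)$ does not depend on $y$. Thus $\mu:B\to k^*$ is a homomorphism, trivial on $GZ/G$ and on $p$-elements. It factors through a subgroup of the cyclic group $U/O_p(U)$, and hence extends to a linear character of $U$.

Multiplying $\tilde\psi$ by this character, we obtain $\omega_1=\omega_2$. On $Z(kJ)\subset(k\Gamma)^G$, this equality is the required block induction. ∎

**5.3.** We recall the inductive blockwise Alperin weight condition for a block $b$ of $X$ ([18, Definition 4.1], [7, Definition 3.2]). It asks for an $\mathrm{Aut}(X)_b$-equivariant bijection $\mathrm{IBr}(X,b)\to\mathrm W(X,b)$ with the following property. Suppose that $\chi$ corresponds to the class of $(Q,\psi)$. Set $\bar X=X/(Z(X)\cap\ker\chi)$, and regard $\chi$ and $(Q,\psi)$ as a module and a weight of $\bar X$. Then there must be a finite group $\Gamma\trianglerighteq\bar X$ such that:

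- $C_\Gamma(\bar X)=Z(\Gamma)$ is a $p'$-group, and $\Gamma/Z(\Gamma)\cong\mathrm{Aut}(X)_\chi$;
- $\chi$ and $\psi$ have extensions to $\Gamma$ and to $N_\Gamma(Q)$ that satisfy the conclusion of Lemma 5.2.

**5.4. Proof of Theorem 1.7.** Theorem 1.6, applied to $X\trianglelefteq X\rtimes\mathrm{Aut}(X)_b$, gives the equivariant bijection.

If $\chi$ is trivial, take $\Gamma=\mathrm{Aut}(\bar X)$. Otherwise $\chi$ embeds the perfect group $\bar X$ in some $\mathrm{SL}_n(k)$. Take for $\Gamma$ the group of elements of $\mathrm{SL}_n(k)$ that normalize $\bar X$ and induce on it an element of $\mathrm{Aut}(X)_\chi$. In both cases the first requirement of 5.3 holds and $\chi$ extends to $\Gamma$. The group

$$\Gamma/\bar XZ(\Gamma)\cong\mathrm{Out}(X)_\chi\le\mathrm{Out}(X)_b$$

is $p$-hypoelementary, and $\Gamma$ stabilizes the class of $(Q,\psi)$ by equivariance. Lemma 5.2 with $Z=Z(\Gamma)$ gives the second requirement. When $Q=1$, the block has defect zero, $\psi=\chi$, and we may take $\tilde\psi=\tilde\chi$.

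It remains to check the list, using the structure of the outer automorphism groups [5, Theorem 2.5.12]. In case 1, $\mathrm{Out}(X)$ is cyclic. In case 2, the diagonal and graph automorphisms generate a normal $2$-subgroup, and the quotient is the cyclic group of field automorphisms. In case 3, the diagonal automorphisms form a normal $3$-subgroup with cyclic quotient. ∎

## Abstract

Puig's equivariant refinement of Alperin's Conjecture, stated with an inverse limit of Grothendieck groups, fails for $\mathrm{PGL}_3(q)$ in its defining characteristic whenever $q\ge4$. Starting from the numerical conjecture proved in [12], we show that it holds for all blocks once the limit is replaced by the corresponding Euler characteristic. The simple modules and the weights of any block afford isomorphic $p$-adic permutation modules for its automorphism group. We deduce Navarro's conjecture on invariant Brauer characters, and the inductive blockwise Alperin weight condition for every simple group whose outer automorphism group is $p$-hypoelementary.
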